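\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A Fourier-free bound for $x-y=z^2$]{A Fourier-free bound for monochromatic solutions to $x-y=z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders proved that if $\{1,\dots,N\}$ can be $k$-coloured without a monochromatic solution to $x-y=z^2$ then $N \leq 2^{2^{2^{O(k)}}}$. We give a short proof of this, with $7k$ in place of $O(k)$, using only averaging and two applications of the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{fur} and \cite{sar}, Furstenberg and S\'ark\"ozy independently proved that every set of natural numbers of positive upper density has two elements differing by a non-zero square. Bergelson \cite[p.~53]{ber96} found a colouring counterpart in which the square root is also constrained: however $\N$ is finitely coloured, some colour class contains $x$, $y$ and $z$ with $x-y=z^2$.

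A quantitative form of Bergelson's theorem was given by Lindqvist \cite[Theorem 5.1.2]{lin}, and Prendiville \cite{pre} counted the monochromatic solutions by means of the arithmetic regularity lemma. Sanders \cite[Theorem 1.1]{san} obtained a triply exponential bound, and it is his result that we reprove here.

\begin{theorem}\label{thm.main}
Suppose that $k,N \in \N$ and $N \geq 2^{2^{2^{7k}}}$. Then every $k$-colouring of $\{1,\dots,N\}$ has a colour class containing $x$, $y$ and $z$ with $x-y=z^2$.
\end{theorem}

An example in \cite{san} shows that the threshold must be at least doubly exponential in $k$. We do not narrow this gap.

The proof in \cite{san} consists of two nested iterations. The outer one eliminates colours one at a time. The inner one is a density increment which counts square differences by the circle method, using Dirichlet approximation, major arcs, and a form of Weyl's inequality quoted from \cite{sar}. We keep Sanders' outer iteration, but run it along a single chain of progressions that is fixed in advance, so that no rescaling is needed. The inner iteration and all the Fourier analysis are removed, and no outside result is used.

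What replaces them is the following. Pick one random square from each of $m$ widely separated scales, and translate a dense set $A$ by all $2^m$ subset sums of these squares. The translates must overlap, so some signed sum of the squares is a popular difference of $A$. One step of van der Corput differencing shows that all but the leading square can be dropped from this sum. Because $m$ scales supply $2^m$ translates, a set of density $\alpha$ needs only about $\log_2(1/\alpha)$ scales. We can therefore afford to take a cube root at every scale, which is why so crude an estimate suffices.

Several ingredients have earlier sources. Overlapping translates are the usual proof of Poincar\'e recurrence. Van der Corput differencing was developed as a tool for polynomial recurrence by Bergelson \cite{ber87}, and Green, Tao and Ziegler \cite{tao} combined it with a density increment to prove the Furstenberg--S\'ark\"ozy theorem without Fourier analysis. Progressions with factorial common difference appear in the work of Kamae and Mend\`es France \cite{kmf}. Slijep\v{c}evi\'c \cite{sli} averaged Weyl sums over many such highly divisible progressions, with geometric weights, to construct non-negative cosine polynomials with square frequencies. Our subset sums may be seen as a physical-space counterpart of those weights.

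\subsection*{Notation}
We write $[N]:=\{1,\dots,N\}$, $\#A$ for the size of $A$, and $\E$ for an average or expectation. Inclusions need not be strict, and colour classes may overlap.

\section{The colouring argument}\label{sec.col}

We begin with the chain of progressions. Given $m,M \in \N$, put $H:=4^{m+1}$ and $Q:=H!$, and for $0 \leq j \leq M$ put
\[
N_j:=Q^{3^{2M-j}} \quad\text{and}\quad P_j:=\{z \in [N_j]: Q^j \mid z\}.
\]
Then $[N_0]=P_0 \supset P_1 \supset \dots \supset P_M$, and $\#P_j=N_j/Q^j$ is a multiple of $Q$ because $3^{2M-j}>j$. For $j<M$ we have $N_j=N_{j+1}^3$ and $N_{j+1} \geq Q \geq mH$, so
\begin{equation}\label{eqn.small}
Q^{2j+2} \mid z^2 \quad\text{and}\quad z^2 \leq \frac{N_j}{mH} \qquad\text{for all } z \in P_{j+1}.
\end{equation}

The next proposition, proved in \S\ref{sec.count}, takes the place of \cite[Corollary 2.1]{san}.

\begin{proposition}\label{prop.count}
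Suppose that $0 \leq i \leq M-m$, $\alpha \geq 2^{3-m}$, and $A \subset P_i$ has $\#A \geq \alpha\#P_i$. Then there is some $j$ with $i<j\leq i+m$ such that
\[
\#\{z \in P_j : z^2 \in A-A\} \geq \frac{\alpha}{4}\#P_j.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $m:=8^k$ and $M:=(k+1)m$. Since $Q \leq 2^{H^2}$ we have
\[
\log_2 N_0 \leq H^2 3^{2M} \leq 2^{4m+4+4M} \leq 2^{(4k+9)8^k} \leq 2^{2^{7k}},
\]
so every $P_j$ lies in $[N]$. Put $\alpha_s:=(8k)^{1-2^s}$, so that $\alpha_0=1$ and $\alpha_{s+1}=\alpha_s^2/(8k)$. For $s \leq k$ we have $\alpha_s \geq 8\cdot 2^{-3k2^k} \geq 2^{3-m}$.

Suppose that a $k$-colouring of $[N]$ has no monochromatic solution. We show by induction that for each $0 \leq s \leq k+1$ there are distinct colour classes $C_1,\dots,C_s$, an index $i \leq sm$, and a set $A \subset P_i$ such that
\[
\#A \geq \alpha_s\#P_i \quad\text{and}\quad A-A \subset C_t-C_t \text{ for all } 1 \leq t \leq s.
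\]
The case $s=k+1$ is a contradiction, as there are only $k$ classes.

For $s=0$ take $i=0$ and $A=P_0$. Given the statement for some $s \leq k$, Proposition \ref{prop.count} provides $j$ with $i<j \leq (s+1)m$ such that $Z:=\{z \in P_j: z^2 \in A-A\}$ has size at least $\alpha_s\#P_j/4$. No $z \in Z$ lies in any of $C_1,\dots,C_s$, since $z \in C_t$ and $z^2 \in C_t-C_t$ would give a monochromatic solution. Hence there is a new class $C_{s+1}$ for which $B:=Z \cap C_{s+1}$ has size at least $\alpha_s\#P_j/(4k)$.

Both $A$ and $B$ lie in the progression $P_i$, so as $(a,b)$ ranges over $A \times B$ the difference $b-a$ takes fewer than $2\#P_i$ values. If $u$ is the most frequent value then $A':=B \cap (A+u) \subset P_j$ satisfies
\[
\#A' \geq \frac{\#A\,\#B}{2\#P_i} \geq \frac{\alpha_s^2}{8k}\#P_j=\alpha_{s+1}\#P_j.
\]
Moreover $A'-A' \subset (A-A) \cap (C_{s+1}-C_{s+1})$, so $j$ and $A'$ complete the inductive step.
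\end{proof}

\section{Counting square differences}\label{sec.count}

It remains to prove Proposition \ref{prop.count}. We keep the parameters $m$, $M$, $H$, $Q$, $N_j$ and $P_j$ from the start of \S\ref{sec.col}. For a finite set $A \subset \Z$ write
\[
r(t):=\sum_{x \in \Z}1_A(x)1_A(x+t).
\]
This function is even, takes values in $[0,\#A]$, and vanishes outside $A-A$.

The following lemma says that a small and highly divisible shift has little effect on the average of $r$ over squares.

\begin{lemma}\label{lem.shift}
Suppose that $A \subset \Z$ is finite, $0 \leq j \leq M$, and $w$ is a multiple of $Q^{2j+2}$ with $|w| \leq N_j/H$. Then
\[
\bigl|\E_{z \in P_j}r(z^2+w)-\E_{z \in P_j}r(z^2)\bigr| \leq 2^{-m}\#A.
\]
\end{lemma}

\begin{proof}
Put $g(x):=1_A(x+w)-1_A(x)$. The difference to be estimated is then $\Delta:=\sum_{x \in A}\E_{z \in P_j}g(x+z^2)$, and
\[
\rho(t):=\sum_{x \in \Z}g(x)g(x+t)=2r(t)-r(t+w)-r(t-w).
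\]
Let $q:=Q^j$ and $L:=\#P_j/H \in \N$. Each $z \in P_j$ can be written uniquely as $q(Hb+h)$ with $0 \leq b<L$ and $h \in [H]$. The Cauchy--Schwarz inequality in $(x,b)$ gives
\begin{align}
\nonumber \Delta^2 &\leq \#A\cdot\E_b\sum_{x \in \Z}\Bigl(\E_h\, g\bigl(x+q^2(Hb+h)^2\bigr)\Bigr)^2\\
\label{eqn.cs} &= \#A\cdot\E_{h,h'}\E_b\,\rho\bigl(2q^2H(h-h')b+q^2(h^2-h'^2)\bigr).
\end{align}
The pairs with $h=h'$ contribute $\rho(0)/H \leq 2\#A/H$ to the average in (\ref{eqn.cs}).

Now fix $h \neq h'$. As $b$ varies, the argument of $\rho$ runs over a progression $T$ of length $L$ and common difference $d:=2q^2H|h-h'|$. Both $2H$ and $|h-h'|$ divide $Q$, so $d \mid w$. Each of $T+w$ and $T-w$ therefore contains all but at most $|w|/d$ elements of $T$. Since $0 \leq r \leq \#A$ and $dL \geq 2q^2HL=2qN_j \geq 2N_j$, it follows that
\[
\E_{t \in T}\rho(t) \leq \frac{2|w|}{dL}\#A \leq \frac{\#A}{H}.
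\]
Thus $\Delta^2 \leq 3(\#A)^2/H \leq 4^{-m}(\#A)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.count}]
Let $K:=\{i+1,\dots,i+m\}$. Choose $z_l \in P_l$ for $l \in K$ uniformly and independently at random, and for $I \subset K$ put $\sigma_I:=\sum_{l \in I}z_l^2$. By (\ref{eqn.small}) each $\sigma_I$ is a multiple of $Q^i$ between $0$ and $N_i$. Hence $F:=\E_{I \subset K}1_{A+\sigma_I}$, which has sum $\#A$, is supported on the $2\#P_i$ multiples of $Q^i$ in $[2N_i]$. For every choice of the $z_l$, the Cauchy--Schwarz inequality gives
\[
\E_{I,I' \subset K}\,r(\sigma_I-\sigma_{I'})=\sum_{x \in \Z}F(x)^2 \geq \frac{(\#A)^2}{2\#P_i} \geq \frac{\alpha}{2}\#A.
\]
The pairs with $I=I'$ contribute $2^{-m}\#A$ to the left-hand side. Taking the expectation over the $z_l$, we find fixed sets $I \neq I'$ such that
\begin{equation}\label{eqn.overlap}
\E\, r(\sigma_I-\sigma_{I'}) \geq \Bigl(\frac{\alpha}{2}-2^{-m}\Bigr)\#A.
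\end{equation}

Let $j$ be the least index lying in exactly one of $I$ and $I'$. As $r$ is even we may assume that $j \in I$. Then $\sigma_I-\sigma_{I'}=z_j^2+w$, where $w$ is a sum of at most $m$ terms $\pm z_l^2$ with $l>j$. In particular $w$ is independent of $z_j$, and by (\ref{eqn.small}) it is a multiple of $Q^{2j+2}$ with $|w| \leq N_j/H$. (If there are no such terms then $w=0$.) Applying Lemma \ref{lem.shift} to each value of $w$, we deduce from (\ref{eqn.overlap}) that
\[
\E_{z \in P_j}r(z^2) \geq \Bigl(\frac{\alpha}{2}-2^{1-m}\Bigr)\#A \geq \frac{\alpha}{4}\#A.
\]
Since $r(z^2) \leq \#A$, and $r(z^2)=0$ unless $z^2 \in A-A$, the result follows.
\end{proof}

\end{document}
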